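\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cont}{\mathfrak c}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{col}

\begin{document}
\title[Preserving functions]{Preserving functions on products and on locally connected continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function is \emph{preserving} if it carries compact sets to compact sets and connected sets to connected sets. Gerlits, Juh\'asz, Soukup and Szentmikl\'ossy proved that preserving functions from a product of connected linearly ordered spaces into regular spaces are continuous. We show that a product of connected locally compact Hausdorff spaces has this property if and only if each factor has it. Local connectivity of the factors is not enough: we construct in ZFC a locally connected continuum, without non-trivial convergent sequences, that carries a nowhere continuous preserving function into $[0,1]$. We also construct a discontinuous preserving function on a locally connected sequential Hausdorff space.
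\end{abstract}
\maketitle

A function $f:X\to Y$ is called \emph{preserving} if $f(K)$ is compact for each compact $K\subset X$ and $f(C)$ is connected for each connected $C\subset X$. As in \cite{GJSS}, $Pr(X,T_i)$ means that $X$ carries no discontinuous preserving function with values in a $T_i$ space. We shall use two classical results.
\begin{enumerate}
\item[(A)] (McMillan \cite{McM}) Every locally connected Fr\'echet Hausdorff space $X$ satisfies $Pr(X,T_2)$.
\item[(B)] (White \cite{Wh}; see also \cite[Theorem 1.1]{GJSS}) A Tychonoff space $X$ that satisfies $Pr(X,T_{3\frac12})$ is locally connected.
\end{enumerate}

The main theorem of Gerlits, Juh\'asz, Soukup and Szentmikl\'ossy \cite{GJSS} gives $Pr(X,T_3)$ for products of connected linearly ordered spaces. More generally, it covers products of connected, locally connected, winnable $SC$ spaces; the last two notions are recalled below. In \cite[\S3]{GJSS} it is asked whether connected, locally connected, locally compact, monotonically normal factors may also be allowed. Problem 4.1 of the same paper asks whether $Pr(X,T_2)$, or $Pr(X,T_{3\frac12})$, holds for every locally connected space that is compact, or sequential, or both.

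In 2018 Juh\'asz and van Mill \cite{JvM} reported that Problem 4.1 was still open. Under CH they found a discontinuous function on a locally connected continuum that preserves compact sets and continua, but not arbitrary connected sets. We know of no later progress.

Our main result is that \emph{a product of non-empty connected $k$-winnable Tychonoff spaces satisfies $Pr(X,T_3)$ if and only if every factor does}. The class of $k$-winnable spaces contains all winnable spaces, all locally compact spaces and all spaces of pointwise countable type. No counterpart of the $SC$ property is needed.

In \S1 we prove that a separately continuous preserving function on a suitable product is continuous. In \S2 we deduce the main result, answer the question on monotonically normal factors affirmatively, and show that $k$-winnability cannot be omitted. \S3 deals with Hausdorff target spaces; in particular, $Pr(\mathbb R^\kappa,T_2)$ holds exactly when $\kappa$ is countable. In \S4 we answer the compact case of Problem 4.1 negatively, so the condition on the factors cannot be weakened to local connectivity. In \S5 we do the same for the sequential case. The case of spaces that are both compact and sequential remains open.

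All results are theorems of ZFC. For terminology see \cite{Eng}; in particular, regular spaces are $T_1$. Neighbourhoods need not be open. References to \cite{GJSS} use the numbering of the proceedings version.

\section{From separate continuity to continuity}

We begin with versions of Lemmas 1.4 and 1.3 of \cite{GJSS}.

\begin{lemma}\label{basic}
Let $f:X\to Y$ be a preserving function into a Hausdorff space.
\begin{enumerate}[a)]
\item If $C\subset X$ is connected, then $f(\overline C)\subset\overline{f(C)}$.
\item If the points $x_n$ $(n<\omega)$ lie in a compact subspace of $X$ and have distinct images, then the sequence $\langle x_n\rangle$ has a cluster point $x$ with $f(x)\in\overline{\{f(x_n):n<\omega\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $x\in\overline C$ the set $C\cup\{x\}$ is connected, and hence so is $f(C)\cup\{f(x)\}$. This forces $f(x)\in\overline{f(C)}$.

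b) Let $K$ be a compact set containing every $x_n$. The set $\{f(x_n):n<\omega\}$ has an accumulation point $y\in f(K)$. Omitting at most one term, we may assume that $y\ne f(x_n)$ for all $n$. The set $L=K\cap\overline{\{x_n:n<\omega\}}$ is compact, so $f(L)$ is closed and $y=f(x)$ for some $x\in L$. By a), $x$ is not in the closure of any single point $x_n$. Thus $x$ is a cluster point of the sequence.
\end{proof}

The following game of Gruenhage's type \cite{Gru} differs from the one in \cite[\S3]{GJSS} only in its winning condition.

\begin{definition}
Let $p\in X$. In round $n<\omega$, player {\bf I} names a neighbourhood $U_n$ of $p$ and player {\bf II} picks $x_n\in U_n$. We say that $X$ is \emph{$k$-winnable at $p$} if {\bf I} has a strategy ensuring that some infinite subsequence of $\langle x_n\rangle$ lies in a compact subspace of $X$. The space is \emph{$k$-winnable} if this holds at all of its points.
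\end{definition}

The \emph{winnable} points of \cite{GJSS} are those at which {\bf I} can ensure a convergent subsequence. They are $k$-winnable, and so are the points that have a compact neighbourhood. Suppose that $p$ lies in a compact set $K$ with a decreasing neighbourhood base $\{U_n:n<\omega\}$. If {\bf I} plays the sets $U_n$, then $K\cup\{x_n:n<\omega\}$ is compact. Hence all spaces of pointwise countable type, including the \v Cech-complete ones, are $k$-winnable.

For $y\in X=\prod\{X_s:s\in S\}$ and $u\in X_s$, let $y[s,u]$ be the point obtained from $y$ by changing its $s$th coordinate to $u$. The functions $u\mapsto f(y[s,u])$ are the \emph{$s$-sections} of a function $f$ defined on $X$. If $f$ is preserving, then so are its sections.

In the next proof, the passage to a dense connected subspace and the handling of strategies follow \cite[\S3]{GJSS}. The main new step is Claim 2, which is in the spirit of Grothendieck's double limit argument \cite{Gro}.

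\begin{theorem}\label{separate}
Let $p\in X=\prod\{X_s:s\in S\}$, where all but finitely many factors are connected and each $X_s$ is locally connected and $k$-winnable at $p(s)$. Let $f:X\to Y$ be a preserving function into a regular space. If for every $s\in S$ all $s$-sections of $f$ are continuous at $p(s)$, then $f$ is continuous at $p$.
\end{theorem}

\begin{proof}
Suppose not. By regularity there are open sets $W,V$ with $f(p)\in W\subset\overline W\subset V$ such that no neighbourhood of $p$ is mapped into $\overline V$. Write $T(x)=\{s:x(s)\ne p(s)\}$, and let $\sigma$ be the set of points $x\in X$ with $T(x)$ finite.

\smallskip
\emph{Claim 1. For every neighbourhood $U$ of $p$, the set $f(U\cap\sigma)\setminus\overline V$ is infinite.}

We may assume that $U$ is a product of connected neighbourhoods of the points $p(s)$. Then $U\cap\sigma$ is connected and dense in $U$, so the set in question is non-empty by Lemma \ref{basic}a). It is a proper open subset of the connected set $f(U\cap\sigma)$. Hence it is not relatively closed, and so it is infinite.

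\smallskip
Let $C$ be the component of $p$ in $f^{-1}(W)$. For each $s$ fix a winning strategy $\tau_s$ for {\bf I} at $p(s)$, defined on all finite sequences from $X_s$. We choose points $x_n\in\sigma$ and finite sets $P_n\subset C$ recursively, starting with $P_0=\{p\}$.

At step $n$ put $F_n=\bigcup_{i<n}T(x_i)$. For each $s\in F_n$ take a connected neighbourhood $U_{n,s}$ of $p(s)$ such that
\begin{enumerate}[(1)]
\item $f(y[s,u])\in W$ whenever $u\in U_{n,s}$, $y\in P_n$ and $y(s)=p(s)$;
\item $U_{n,s}\subset\tau_s\langle x_{i_0}(s),\dots,x_{i_{r-1}}(s)\rangle$ whenever $r\ge0$ and $i_0<\dots<i_{r-1}<n$.
\end{enumerate}
These are finitely many requirements, and (1) can be met because the sections are continuous at $p(s)$. By Claim 1 there is an $x_n\in\sigma$ such that $x_n(s)\in U_{n,s}$ for all $s\in F_n$ and
$$f(x_n)\notin\overline V\cup\{f(x_i):i<n\}.$$
Put
$$P_{n+1}=P_n\cup\{y[s,x_n(s)]:y\in P_n,\ s\in F_n,\ y(s)=p(s)\}.$$
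For such $y$ and $s$, the set $\{y[s,u]:u\in U_{n,s}\}$ is a connected subset of $f^{-1}(W)$ containing $y$. Hence $P_{n+1}\subset C$, and the recursion continues. Let $F=\bigcup_nF_n$. This set is countable, and $x_n(s)=p(s)$ for all $n$ whenever $s\notin F$.

\smallskip
\emph{Claim 2. Every cluster point $x$ of $\langle x_n\rangle$ belongs to $\overline C$.}

Let $O=\prod O_s$ be a basic neighbourhood of $x$, and let $s_1,\dots,s_r$ be the distinct indices $s\in F$ with $O_s\ne X_s$. Choose $n_1<\dots<n_r$ with $s_j\in F_{n_j}$ and $x_{n_j}\in O$. Let $y(s_j)=x_{n_j}(s_j)$ for $1\le j\le r$, and let $y$ agree with $p$ elsewhere. Changing the coordinates one at a time, we see that $y\in\bigcup_nP_n\subset C$. Also $y\in O$, because for $s\notin F$ the set $O_s$ contains some $x_n(s)$, which equals $p(s)$.

\smallskip
\emph{Claim 3. Some infinite subsequence of $\langle x_n\rangle$ lies in a compact set.}

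Let $s\in F_m$. By (2), every infinite subsequence of $\langle x_n(s):n\ge m\rangle$ arises from a play that follows $\tau_s$. So it has a further subsequence lying in a compact set. Diagonalizing over $F$, we get an infinite $N\subset\omega$ and compact sets $K_s\subset X_s$ $(s\in F)$ such that $x_n(s)\in K_s$ for all but finitely many $n\in N$. After adding finitely many points to each $K_s$, this holds for all $n\in N$. Put $K_s=\{p(s)\}$ for $s\notin F$. Then $\prod K_s$ is the required compact set.

\smallskip
By Claim 3 and Lemma \ref{basic}b), the sequence has a cluster point $x$ with $f(x)\notin V$. But Claim 2 and Lemma \ref{basic}a) give $f(x)\in\overline W\subset V$, a contradiction.
\end{proof}

\section{The product theorem}

We can now reduce the relation $Pr(X,T_3)$ for a product to the same relation for its factors.

\begin{theorem}\label{main}
Let $X=\prod\{X_s:s\in S\}$ be a product of non-empty $k$-winnable Tychonoff spaces, for instance of locally compact Hausdorff spaces. Then the following are equivalent:
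\begin{enumerate}[a)]
\item $Pr(X,T_3)$;
\item $Pr(X_s,T_3)$ holds for every $s$, and all but finitely many $X_s$ are connected.
\end{enumerate}
\end{theorem}

\begin{proof}
a)$\Rightarrow$b). If $g$ is a preserving function from $X_s$ into a regular space, then $x\mapsto g(x(s))$ is preserving on $X$. So it is continuous, and then so is $g$. By (B), $X$ is locally connected. A connected neighbourhood in $X$ projects onto all but finitely many factors, and these factors are therefore connected.

b)$\Rightarrow$a). The factors are locally connected by (B). The sections of a preserving function from $X$ into a regular space are preserving, hence continuous. Thus Theorem \ref{separate} applies at every point.
\end{proof}

A space is \emph{$SC$} if, whenever $x_n\to x$, there are a subsequence $\langle x_{n_k}\rangle$ and connected sets $C_k\supset\{x,x_{n_k}\}$ such that each neighbourhood of $x$ contains almost all $C_k$. Connected linearly ordered spaces are winnable and $SC$. We quote two results.
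\begin{enumerate}
\item[(C)] \cite[Theorem 2.1 and \S3]{GJSS} A preserving function from a locally connected $SC$ space into a regular space is continuous at each winnable point.
\item[(D)] \cite[Corollary 2.4]{GJSS} Every locally compact, locally connected, monotonically normal space $X$ satisfies $Pr(X,T_3)$.
\end{enumerate}

\begin{corollary}\label{classes}
Let $X$ be a product of connected, locally connected spaces, each of which is of one of the following kinds:
\begin{enumerate}[a)]
\item winnable and $SC$;
\item locally compact and monotonically normal;
\item Fr\'echet, Hausdorff and of pointwise countable type.
\end{enumerate}
Then $Pr(X,T_3)$ holds.
\end{corollary}

\begin{proof}
All factors are $k$-winnable. The sections of a preserving function into a regular space are continuous by (C), (D) and (A), respectively. Apply Theorem \ref{separate}.
\end{proof}

Case a) is the product theorem of \cite{GJSS}, whose pointwise form also follows from (C) and Theorem \ref{separate}. Case b) solves the problem posed in \cite[\S3]{GJSS}. Case c) includes all locally connected Fr\'echet continua.

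A single factor that is not $k$-winnable can destroy the conclusion of Theorem \ref{main}. The points $a_{n,m}$ below are modelled on Dowker's example \cite{Dow} concerning products of CW complexes.

\begin{example}
\emph{There are connected Tychonoff spaces $H_1,H_2$, with $H_2$ metrizable, such that $Pr(H_1,T_2)$ and $Pr(H_2,T_2)$ hold but $Pr(H_1\times H_2,T_{3\frac12})$ fails.}

Both spaces are hedgehogs with centre $0$ and spikes $R_n=\{n\}\times(0,1]$, $n\ge1$. The basic neighbourhoods of $0$ are the sets $\{0\}\cup\bigcup_n\{n\}\times(0,\epsilon_n)$. In $H_1$ the numbers $\epsilon_n>0$ are arbitrary, while in $H_2$ they are all equal. Both spaces are locally connected and Fr\'echet, so (A) applies to them.

The sets $R_n\times R_m$ are open and pairwise disjoint in $H_1\times H_2$. Put
\begin{align*}
a_{n,m}&=\bigl((n,\tfrac1m),(m,\tfrac1n)\bigr),\\
B_{n,m}&=\bigl(\{n\}\times[\tfrac1{2m},1]\bigr)\times\bigl(\{m\}\times[\tfrac1{2n},1]\bigr).
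\end{align*}
Choose continuous $\varphi_{n,m}:H_1\times H_2\to[0,1]$ vanishing outside $B_{n,m}$ with $\varphi_{n,m}(a_{n,m})=1$, and let $f=\sum\varphi_{n,m}$. Every neighbourhood of $(0,0)$ contains some $a_{n,m}$, so $f$ is discontinuous.

A compact subset of $H_1$ meets only finitely many spikes. A compact subset of $H_2$ reaches a given positive height on only finitely many spikes. Hence a compact subset of the product meets only finitely many $B_{n,m}$, and $f$ is continuous on it.

Let $C$ be connected and $t\in(0,1)\setminus f(C)$. Then each set $\{x\in C:\varphi_{n,m}(x)>t\}$ is clopen in $C$. So $f(C)$ lies on one side of $t$. Thus $f(C)$ is an interval, and $f$ is preserving. \qed
\end{example}

\section{The relation $Pr(X,T_2)$ for products}

The aim of this section is to see when the regularity of the target space may be dropped. The obstruction is the following.

\begin{lemma}\label{refine}
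Let $X$ be regular, and let $A\subset X$ have a base of relatively clopen sets. Suppose that $\overline A\setminus A=\{p\}$ and that $A\cap K$ is closed for every compact $K\subset X$. Then $Pr(X,T_2)$ fails.
\end{lemma}

\begin{proof}
Let $Y$ be the Hausdorff space obtained from $X$ by declaring $X\setminus A$ open. The identity $X\to Y$ is discontinuous. The two topologies agree on $X\setminus\{p\}$ and on each compact subset of $X$. So it suffices to show that every set $C$ connected in $X$ is connected in $Y$.

Otherwise $p\in C$, and $C$ splits into non-empty relatively $Y$-open sets $P\ni p$ and $Q$. From now on we use the topology of $X$. Both $Q$ and $P\setminus\{p\}$ are open in $C$, so $p\in\overline Q$. There is an open $U\ni p$ such that $U\setminus A$ misses $Q$. Thus $Q\cap U$ is a non-empty open subset of $C$ contained in $A$.

Take $a\in Q\cap U$ and an open $V\ni a$ with $V\cap C\subset A$ and $p\notin\overline V$. Let $B$ be relatively clopen in $A$ with $a\in B\subset V$. Then $B$ is closed in $X$, and $B\cap C$ is open in $C$. This clopen subset of $C$ contains $a$ but not $p$, a contradiction.
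\end{proof}

\begin{theorem}\label{hausdorff}
Let $X$ be a product of non-empty connected locally compact Hausdorff spaces $X_s$, each satisfying $Pr(X_s,T_2)$.
\begin{enumerate}[a)]
\item If $X$ is a $k$-space, in particular if at most countably many factors are non-compact, then $Pr(X,T_2)$ holds.
\item If uncountably many factors are not countably compact, then $Pr(X,T_2)$ fails.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $f:X\to Y$ be preserving, with $Y$ Hausdorff, and let $K\subset X$ be compact. Each $X_s$ is locally connected by (B). Consider the connected open subsets of $X_s$ that contain a fixed point and have compact closure. They form a directed family whose union is clopen, hence equal to $X_s$. So one of them, say $U_s$, contains the projection of $K$.

The space $f(\prod\overline{U_s})$ is compact Hausdorff and therefore regular. The sections of $f$ are continuous, so $f$ is continuous on $\prod U_s\supset K$ by Theorem \ref{separate}. If $X$ is a $k$-space, it follows that $f$ is continuous. If at most countably many factors are non-compact, then $X$ is \v Cech-complete and hence a $k$-space.

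b) Here $X$ contains a closed copy of $\omega^{\omega_1}$, in which we use a set due to Kelley \cite[Problem 7.J]{Kel}. For $n\ge1$, let $A_n$ be the closed set of all $x\in\{0,n\}^{\omega_1}$ with at most $n$ zero coordinates, and put $A=\bigcup_nA_n$. The constant function $0$ lies in $\overline A\setminus A$. A point of $\overline A$ with a coordinate equal to $n\ge1$ belongs to $A_n$, so $\overline A\setminus A=\{0\}$.

A compact subset of $\omega^{\omega_1}$ is bounded in each coordinate, hence bounded by one number $m$ on an infinite set of coordinates. It then misses $A_n$ for all $n>m$, so its intersection with $A$ is closed. Apply Lemma \ref{refine}.
\end{proof}

\begin{corollary}
If the factors in Theorem \ref{hausdorff} are Lindel\"of, then $Pr(X,T_2)$ holds if and only if at most countably many of them are non-compact. In particular, $Pr(\mathbb R^\kappa,T_2)$ holds if and only if $\kappa\le\omega$. \qed
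\end{corollary}

\section{The compact case}

In view of Theorem \ref{main} and (B), the best result one could hope for is that all products of locally connected continua satisfy $Pr(X,T_3)$. We show that this fails already for one factor.

Our continuum will have pairwise disjoint closed separators, coloured by numbers in $[0,1]$, such that any two points are separated by one of each colour. This makes the colouring preserve connectedness. To make it preserve compactness, we arrange that sets meeting each separator in at most one point have many accumulation points outside all the separators.

Convergent sequences will be destroyed along an inverse system. This is the method by which van Mill \cite{vM}, answering a question of Juh\'asz, obtained a locally connected continuum without non-trivial convergent sequences under CH; see also Hart and Kunen \cite{HK}, who use $\diamondsuit$. Lemmas \ref{cube} and \ref{step} allow us to avoid these assumptions. We represent the continuum as a quotient of a zero-dimensional graph, as Panagiotopoulos and Solecki \cite{PS} do for the Menger curve.

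For $z\in2^I$ and $i\in I$, let $z^i$ be the point that differs from $z$ exactly at $i$.

\begin{definition}
A \emph{graph in $2^I$} is a non-empty closed set $Z\subset2^I$ together with closed sets $E_i\subset Z$ $(i\in I)$ such that $z\in E_i$ implies $z^i\in E_i$. Its \emph{edges} are the pairs $\{z,z^i\}$ with $z\in E_i$.

Two subsets of $Z$ are \emph{apart} if they are disjoint and no edge meets both. A closed set is \emph{linked} if it is not the union of two non-empty closed sets that are apart. The graph is \emph{locally linked} if its linked clopen sets form a base.
\end{definition}

A closed set that is a union of linked sets with a common point is clearly linked.

\begin{lemma}\label{monotone}
Let $C$ and $D$ be closed subsets of two graphs, and let $\pi:D\to C$ be a continuous surjection with linked fibres. Suppose that each edge contained in $C$ is the image of an edge contained in $D$. If $C$ is linked, then so is $D$.
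\end{lemma}

\begin{proof}
If $D$ is the union of two non-empty closed sets that are apart, then each fibre lies in one of them. Their images are disjoint closed sets covering $C$. An edge joining the images would lift to an edge joining the two sets, so the images are apart.
\end{proof}

Let $\Lambda$ be the set of all triples $k=\langle\tau_k,\varepsilon_k,t_k\rangle$, where $\varepsilon_k\in2^\omega$, $t_k\in[0,1]$, and $\tau_k$ assigns to each $n<\omega$ a zero-one sequence $\tau_k(n)$ of length $n$. Let $L$ be the disjoint union of $\omega$ and $\Lambda$, so $|L|=\cont$. Put $Q=2^L$ and
$$Q_n=\{y\in Q: y(k)=\varepsilon_k(n)\text{ for all }k\in\Lambda\text{ with }\tau_k(n)=y|n\}.$$
We regard $Q$ and each $Q_n$ as graphs whose edges are all the pairs $\{y,y^l\}$ that they contain. A \emph{face} of $Q$ is a set obtained by prescribing the values of some of the coordinates.

\begin{lemma}\label{cube}
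\begin{enumerate}[a)]
\item Every face of $Q$ is linked. The graphs $Q$ and $Q_n$ are linked and locally linked.
\item Every non-empty open subset of $Q$ meets all but finitely many $Q_n$.
\item Let $N\subset\omega$, $y_n\in Q_n$ for $n\in N$, $\varepsilon\in2^\omega$ and $t\in[0,1]$. Then there is a $k\in\Lambda$ with $t_k=t$ and $y_n(k)=\varepsilon(n)$ for all $n\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) A non-trivial clopen partition of a face depends on finitely many coordinates. Changing these one at a time, we find an edge that crosses it. So faces are linked.

For $\rho\in2^n$, the set $Q_{n,\rho}=\{y\in Q_n:y|n=\rho\}$ is a non-empty face and is clopen in $Q_n$. Hence $Q_n$, like $Q$, has a base of clopen faces. If $\rho$ and $\rho'$ differ in just one place, then $Q_{n,\rho}$ and $Q_{n,\rho'}$ prescribe values on disjoint subsets of $\Lambda$, so an edge joins them. Thus $Q_n$ is linked.

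b) Consider a basic open set that prescribes $y|m=\rho_0$ and the values at $k_1,\dots,k_r\in\Lambda$. If $n\ge m$ and $2^{n-m}>r$, then some $\rho\in2^n$ extending $\rho_0$ differs from each $\tau_{k_j}(n)$. The open set meets $Q_{n,\rho}$.

c) Take $k=\langle\tau,\varepsilon,t\rangle$, where $\tau(n)=y_n|n$ for $n\in N$.
\end{proof}

Next we describe the successor step. Let $Z$ be a graph in $2^I$, with $I\cap L=\emptyset$. Call a pair $\langle\langle U_n:n<\omega\rangle,e\rangle$ \emph{admissible} for $Z$ if
\begin{itemize}
\item the $U_n$ are clopen, possibly empty, subsets of $Z$ that are pairwise apart;
\item $e$ is a finite partial function from $I$ to $2$;
\item $U_n\cap E_i=\emptyset$ whenever $n<\omega$ and $i\in\dom e$.
\end{itemize}
For such a pair put $Q(z)=Q_n$ if $z\in U_n$, and $Q(z)=Q$ if $z\notin\bigcup_nU_n$. Write $\bar0$ and $\bar1$ for the constant points of $Q$, and define
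\begin{align*}
Z'&=\{(z,y):z\in Z,\ y\in Q(z)\},\\
E'_l&=\{(z,y)\in Z':(z,y^l)\in Z'\}&&(l\in L),\\
E'_i&=\{(z,y)\in Z':z\in E_i,\ (z^i,y)\in Z'\}&&(i\in I\setminus\dom e),\\
E'_i&=E_i\times\{\overline{e(i)}\}&&(i\in\dom e).
\end{align*}
These sets are closed, since each $U_n$ is open and each $Q_n$ is closed. They form a graph in $2^{I\cup L}$.

\begin{lemma}\label{step}
The projection maps $Z'$ onto $Z$ and $E_i'$ onto $E_i$ for each $i\in I$, and the preimage of a linked set is linked. If $Z$ is locally linked, then so is $Z'$.
\end{lemma}

\begin{proof}
The fibres are non-empty and linked by Lemma \ref{cube}a). An edge $\{z,z^i\}$ of $Z$ meets at most one $U_n$, so $Q(z)\cap Q(z^i)\ne\emptyset$. Hence $E'_i$ is mapped onto $E_i$ for $i\notin\dom e$, and for $i\in\dom e$ this is trivial. Now Lemma \ref{monotone} gives the statement on preimages.

Let $Z$ be locally linked and $(z,y)\in Z'$. We consider only linked clopen neighbourhoods $O$ of $z$ on which the coordinates in $\dom e$ are constant. Every edge $\{x,x^i\}$ contained in such a set has $i\notin\dom e$.

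If $z\in U_n$, take $O\subset U_n$ and a linked clopen neighbourhood $G$ of $y$ in $Q_n$. By Lemma \ref{monotone}, $O\times G$ is a linked clopen neighbourhood of $(z,y)$, and it can be made arbitrarily small.

Suppose that $z\notin\bigcup_nU_n$, and let $G$ be any clopen face containing $y$. By Lemma \ref{cube}b), if $O$ is small enough then $Q_n\cap G\ne\emptyset$ for all $n$ in $N=\{n:U_n\cap O\ne\emptyset\}$. For any choice of points $y_n\in Q_n\cap G$ $(n\in N)$, consider the closed set
$$D=\{(x,v)\in O\times G: v=y_n\text{ whenever }x\in U_n\}\subset Z'.$$
It projects onto $O$, and its fibres are singletons or copies of $G$. An edge contained in $O$ meets at most one $U_n$. It lifts to $D$ with second coordinate $y_n$ if it meets $U_n$, and with second coordinate $y$ if it meets none. So $D$ is linked by Lemma \ref{monotone}. All these sets $D$ contain $(z,y)$, and their union is $Z'\cap(O\times G)$. Hence this clopen neighbourhood is linked.
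\end{proof}

\begin{lemma}\label{generic}
There are a set $I$ of size $\cont$, a function $\col:I\to[0,1]$, and an infinite, linked, locally linked graph $Z$ in $2^I$ with the following properties.
\begin{enumerate}[a)]
\item The sets $E_i$ are pairwise disjoint.
\item Let $N\subset\omega$, let $U_n$ $(n\in N)$ be clopen and pairwise apart, and let $z_n\in U_n$, $\varepsilon\in2^\omega$ and $t\in[0,1]$. Then there is a $j\in I$ with $\col(j)=t$ and $z_n(j)=\varepsilon(n)$ for all $n\in N$.
\item If, in b), a given set $E_i$ misses every $U_n$, then $j$ can be chosen so that also $z(j)=0$ for all $z\in E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_\alpha=\alpha\times L$ for $\alpha\le\cont$ and $I=I_\cont$, and identify $2^{I_{\alpha+1}}$ with $2^{I_\alpha}\times Q$. Let $\col(\alpha,k)=t_k$ for $k\in\Lambda$, and $\col(\alpha,n)=0$ for $n<\omega$.

A \emph{task} consists of a sequence $\langle V_n:n<\omega\rangle$ of clopen subsets of $2^I$ and a finite partial function $e$ from $I$ to $2$. There are $\cont$ tasks. List them in type $\cont$ so that each occurs cofinally often. We construct locally linked graphs $Z_\alpha$ in $2^{I_\alpha}$, with sets $E_i^\alpha$, such that for $\alpha\le\beta\le\cont$:
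\begin{enumerate}[(1)]
\item the projection maps $Z_\beta$ onto $Z_\alpha$, and $E_i^\beta$ onto $E_i^\alpha$ for $i\in I_\alpha$;
\item the preimage in $Z_\beta$ of a linked clopen subset of $Z_\alpha$ is linked.
\end{enumerate}

The graph $Z_0$ is a single point. Suppose that $Z_\alpha$ is given. If the $\alpha$th task involves only coordinates from $I_\alpha$ and induces an admissible pair for $Z_\alpha$, we \emph{carry it out}: we let $Z_{\alpha+1}=Z_\alpha'$, formed with this pair. Otherwise we form $Z'_\alpha$ with all $U_n$ and $e$ empty. Lemma \ref{step} maintains the requirements.

At a limit ordinal $\lambda$, let $Z_\lambda$ and $E_i^\lambda$ be the inverse limits of the earlier sets. This is a graph, and (1) follows from compactness. To check (2), let $C\subset Z_\alpha$ be linked and clopen, and suppose that its preimage in $Z_\lambda$ splits into two non-empty closed sets that are apart. Both are clopen, so they are preimages of clopen subsets of some $Z_\beta$ with $\alpha\le\beta<\lambda$. These subsets are apart, because by (1) every edge of $Z_\beta$ lifts to $Z_\lambda$. This contradicts (2) for $\beta$. Every clopen subset of $Z_\lambda$ is a preimage from an earlier stage, so (2) also shows that $Z_\lambda$ is locally linked.

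Let $Z=Z_\cont$. It is linked by (2) with $\alpha=0$. Any pair admissible for $Z$ is induced by a task. As $\operatorname{cf}(\cont)>\omega$, this task is listed at some $\alpha$ for which $I_\alpha$ contains all the coordinates involved. By (1), it induces an admissible pair for $Z_\alpha$, so it is carried out at step $\alpha$.

The empty pair shows that $Z$ projects onto $Q$, so $Z$ is infinite. For distinct $i,i'\in I$, the pair with all $U_n$ empty, $e(i)=0$ and $e(i')=1$ shows that $E_i\cap E_{i'}=\emptyset$.

For b), put $U_n=\emptyset$ for $n\notin N$ and $e=\emptyset$; for c), take $e=\{\langle i,0\rangle\}$ instead. Let this pair be handled at step $\alpha$. Then $z_n|I_{\alpha+1}=(z_n|I_\alpha,y_n)$ with $y_n\in Q_n$. If $k$ is given by Lemma \ref{cube}c), then $j=(\alpha,k)$ is as required.
\end{proof}

The last step of the following proof, a Bernstein-type choice of values, was also used in the CH example of \cite{JvM}.

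\begin{theorem}\label{compact}
There are a non-degenerate locally connected Hausdorff continuum $X$ and a function $f:X\to[0,1]$ such that
\begin{enumerate}[a)]
\item $f(C)=[0,1]$ for every connected $C\subset X$ with more than one point;
\item for every compact $K\subset X$, the set $f(K)$ is finite or equals $[0,1]$;
\item every infinite closed subset of $X$ has cardinality $2^\cont$.
\end{enumerate}
In particular, $f$ is preserving and nowhere continuous, and $X$ has no non-trivial convergent sequences.
\end{theorem}

\begin{proof}
Take $Z$ from Lemma \ref{generic}. The relation $R$ of being equal or forming an edge is an equivalence relation, because the $E_i$ are pairwise disjoint. Its classes have at most two points. It is also closed: if $z(i)\ne z'(i)$, then near $(z,z')$ it coincides with the closed set $\{(x,x^i):x\in E_i\}$. Hence $X=Z/R$ is an infinite compact Hausdorff space of cardinality at most $2^\cont$, and the quotient map $q$ is closed.

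Disjoint subsets of $X$ have preimages that are apart. Therefore $q$ maps linked sets to connected sets, and $X$ is connected. Let $x\in G$ with $G$ open. Each point of $q^{-1}(x)$ has a linked clopen neighbourhood inside $q^{-1}(G)$. The image of the union of these is a connected neighbourhood of $x$ contained in $G$. So $X$ is locally connected.

The sets $S_i=q(E_i)$ are pairwise disjoint, and $q^{-1}(S_i)=E_i$. Put $S=\bigcup_{i\in I}S_i$.

\smallskip
\emph{Claim 1. Let $C\subset X$ be connected with more than one point, and let $t\in[0,1]$. Then $C$ meets some $S_j$ with $\col(j)=t$.}

Choose $z_0,z_1\in Z$ whose images are distinct points of $C$. They have clopen neighbourhoods that are apart. By Lemma \ref{generic}b), there is a $j$ with $\col(j)=t$, $z_0(j)=0$ and $z_1(j)=1$. The closed sets $q(\{z:z(j)=0\})$ and $q(\{z:z(j)=1\})$ cover $X$, and both meet $C$. So $C$ meets their intersection, which is $S_j$.

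\smallskip
\emph{Claim 2. If $M\subset X$ is infinite, then $|\overline M|=2^\cont$. If moreover $M$ meets each $S_i$ in at most one point, then $|\overline M\setminus S|=2^\cont$.}

Choose points $x_n\in M$ $(n<\omega)$ with pairwise disjoint open neighbourhoods. Pick $z_n\in q^{-1}(x_n)$. These points have clopen neighbourhoods $U_n$ that are pairwise apart. By Lemma \ref{generic}b), every two-valued function on $D=\{z_n:n<\omega\}$ extends continuously over $Z$. Hence $\overline D$ is homeomorphic to $\beta\omega$, and $q(\overline D\setminus D)$ is a subset of $\overline M$ of size $2^\cont$.

Under the additional assumption, fix $i\in I$. The set $N=\{n:z_n\notin E_i\}$ is cofinite, and for $n\in N$ we may shrink $U_n$ so that it misses $E_i$. Lemma \ref{generic}c) gives a coordinate $j$ that equals $1$ at all $z_n$ with $n\in N$ and equals $0$ on $E_i$. So $\overline D\setminus D$ misses $E_i$. As $i$ was arbitrary, $q(\overline D\setminus D)$ misses $S$.

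\smallskip
Let $\mathcal M$ be the family of countably infinite subsets of $X$ that meet each $S_i$ in at most one point. Then $|\mathcal M\times[0,1]|\le2^\cont$. By Claim 2, we can recursively choose pairwise distinct points
$$x(M,t)\in\overline M\setminus S\qquad(M\in\mathcal M,\ t\in[0,1]).$$
Let $f$ take the value $\col(i)$ on $S_i$, the value $t$ at $x(M,t)$, and the value $0$ at all other points.

Now a) follows from Claim 1, and c) from Claim 2. If $K$ is compact and $f(K)$ is infinite, choose a countably infinite $M\subset K$ on which $f$ is one-to-one. Then $M\in\mathcal M$, so $f(K)\supset f(\overline M)=[0,1]$. This proves b). Finally, every non-empty open set contains a non-degenerate connected set, so $f$ is nowhere continuous by a).
\end{proof}

\section{The sequential case}

The discontinuous preserving function in \cite[Example 1.24]{GJSS} is obtained by joining the terms of a convergent sequence by many arcs, but the resulting space is not sequential. We also use bundles of arcs. We make the space sequential by adding limits along almost disjoint families, as in the Isbell--Mr\'owka spaces, and then iterate the construction.

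\begin{theorem}\label{sequential}
There is a locally connected sequential Hausdorff space $X$ with a discontinuous preserving function $f:X\to[0,1]$.
\end{theorem}

\begin{proof}
We construct sets $X_0\subset X_1\subset\cdots$, the function $f$ on $X=\bigcup_kX_k$, and a family of \emph{cells}. Each cell is a copy of an arc, or of a non-trivial convergent sequence with its limit. A subset of $X$ is declared open if its trace on every cell is open in that cell. The topology of $X_k$ is defined in the same way from the cells introduced up to stage $k$. Being a quotient of a metrizable space, $X$ is sequential.

\smallskip
\emph{The construction.} The set $X_0$ consists of one sequence cell. Let $f$ be $1$ at its terms and $0$ at its limit, so that $f$ is discontinuous.

To obtain $X_{k+1}$, we attach a separate \emph{bundle} to each sequence cell $x_n\to p$ introduced at stage $k$. Choose continuous surjections $\varphi_n:[0,1]\to[0,1]$ that equal $f(p)$ near $0$ and $f(x_n)$ near $1$. Consider the infinite partial functions $A\subset\omega\times(0,1)$ for which $\varphi_n(A(n))$ converges as $n$ runs through $\dom A$. Let $\mathcal A$ be a maximal family of these with pairwise finite intersections. Note that $|\mathcal A|\le\cont$.

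The bundle consists of $\cont^+$ disjoint new copies, called \emph{sheets}, of the set
$$(\omega\times(0,1))\cup\{w_A:A\in\mathcal A\}.$$
In each sheet put $f(n,s)=\varphi_n(s)$, and let $f(w_A)$ be the limit of $f$ along $A$. The new cells are:
\begin{enumerate}[(i)]
\item in each sheet and for each $n$, the arc $\{p\}\cup(\{n\}\times(0,1))\cup\{x_n\}$, with $p$ at parameter $0$ and $x_n$ at parameter $1$;
\item in each sheet and for each $A\in\mathcal A$, the sequence $A$ with limit $w_A$;
\item for each $A\in\mathcal A$, every sequence of copies of $w_A$ from distinct sheets, with limit $p$.
\end{enumerate}
Call the points $(n,s)$ of the sheets \emph{inner}. The limit of a sequence cell is never inner. The function $f$ is continuous on the cells of types (i) and (ii), and takes at most two values on any other cell.

\smallskip
\emph{Extending open sets.} Fix $t\in(0,1)$. On each arc $J$ as in (i), choose an inner point $c_J$ with $f(c_J)=t$. If $f(x_n)=t$, choose it so that $f$ is constant between $c_J$ and $x_n$. Define $r_k:X_{k+1}\to X_k$ as follows. It is the identity on $X_k$, it sends the points of $J$ strictly between $c_J$ and $x_n$ to $x_n$, and it sends all other points of the bundle to $p$.

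For open $U\subset X_k$, let $U^+$ be $r_k^{-1}(U)$ with the point $c_J$ removed for each new arc $J$ whose end $x_n$ is not in $U$. The trace of $U^+$ on each new arc is open. If $p\notin U$, then $U^+$ contains no limit of a cell of type (ii) or (iii) of the bundle. If $p\in U$, then $x_n\in U$ for almost all $n$, so $U^+$ contains almost all points of each such cell. Hence $U^+$ is open in $X_{k+1}$, and $U^+\cap X_k=U$.

It follows that $U^*=U\cup U^+\cup U^{++}\cup\cdots$ is open in $X$ and has trace $U$ on $X_k$. Thus $X_k$ is a subspace of $X$. Disjoint open sets have disjoint extensions.

\smallskip
\emph{$X$ is Hausdorff.} By the last remark it suffices to show, inductively, that each $X_k$ is Hausdorff, and at stage $k+1$ we only need to separate a new point from any other point. Each new sheet is open in $X_{k+1}$. A subset of it is open exactly when it meets $\omega\times(0,1)$ in an open set and almost contains $A$ whenever it contains $w_A$. Since $\mathcal A$ is an almost disjoint family of partial functions, the sheet is Hausdorff. Moreover, each of its points has a neighbourhood of the form
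$$\bigcup_n(\{n\}\times[a_n,b_n])\cup\{w_A:A\in\mathcal A\},\qquad 0<a_n<b_n<1,$$
and such a set is closed in $X_{k+1}$. This separates the point from everything outside the sheet.

\smallskip
\emph{$X$ is locally connected.} Let $C$ be a component of an open set $U$. Its trace on each arc cell is open. Let $x_n\to p$ be a sequence cell with $p\in C$, and consider its bundle. By (iii), for each $A\in\mathcal A$ only finitely many copies of $w_A$ lie outside $U$. As there are $\cont^+$ sheets, in one of them all the points $w_A$ belong to $U$.

In this sheet $U$ contains $\{n\}\times(0,1)$ for almost all $n$. Otherwise there would be an infinite partial function disjoint from $U$ along which $f$ converges. By maximality it would meet some $A\in\mathcal A$ in an infinite set, although $w_A\in U$. Since also $x_n\in U$ for almost all $n$, almost all $x_n$ are joined to $p$ by arcs in $U$ and so belong to $C$. Hence $C$ is open.

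\smallskip
\emph{$f$ preserves compactness.} Let $K$ be compact, and let $y_j\in K$ be points whose images are distinct and converge to $v$. Some cell contains infinitely many $y_j$, since otherwise these points would form an infinite closed discrete subset of $K$. This cell must be of type (i) or (ii). So $f$ is continuous on its compact intersection with $K$, and $v\in f(K)$. Thus $f(K)$ is closed in $[0,1]$.

\smallskip
\emph{$f$ preserves connectedness.} With $t$ as above, let $X'$ be obtained from $X$ by deleting the inner points at which $f=t$, and put $X_k'=X'\cap X_k$. Then $r_k(X'_{k+1})\subset X'_k$. Indeed, $p$ is never inner, and if $x_n$ is deleted then so are all points between $c_J$ and $x_n$. Composing these maps gives a retraction $R_k:X'\to X'_k$. No $c_J$ lies in $X'$, so $R_k^{-1}(U)=U^*\cap X'$ for each open $U\subset X_k$. Hence $R_k$ is continuous.

We show by induction on $k$ that every connected $D\subset X_k'$ is \emph{one-sided}, meaning that $f\le t$ on $D$ or $f\ge t$ on $D$. This is trivial for $k=0$. Let $D\subset X'_{k+1}$ be connected with more than one point. The connected set $r_k(D)$ is one-sided; by symmetry, assume that $f\le t$ on it.

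For a new arc $J$, consider a component of $J\setminus f^{-1}(t)$ that contains no end of $J$. As $f$ is constant near the ends of $J$, this component is an open subarc bounded by two deleted points. It is therefore clopen in $X'_{k+1}$. If $D$ meets it, then $D$ is contained in it and is one-sided.

So we may assume that every new inner point $d\in D$ lies in a component of $J\setminus f^{-1}(t)$ containing an end of its arc $J$. That end is $r_k(d)$, and hence $f(d)<t$. Suppose that $D$ contains a new point $w_A$ with $f(w_A)>t$. Together with the inner points of its sheet at which $f>t$, it forms an open subset of $X_{k+1}$. Then $w_A$ is isolated in $D$, which is impossible. The remaining points of $D$ lie in $r_k(D)$. So $f\le t$ on $D$, and the induction is complete.

Finally, suppose that $D\subset X$ is connected, $a,b\in D$, $f(a)<t<f(b)$ and $t\notin f(D)$. Then $D\subset X'$. Choose $k$ with $a,b\in X_k$. The connected set $R_k(D)$ contains $a$ and $b$, so it is not one-sided, a contradiction. Since $t\in(0,1)$ was arbitrary, $f$ maps connected sets onto intervals.
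\end{proof}

The continuum of Theorem \ref{compact} is not sequential, and the proof of Theorem \ref{sequential} does not give regularity. We have not been able to settle the following remaining forms of Problem 4.1 of \cite{GJSS}.

\begin{problem}
Let $X$ be locally connected and sequential. Does $Pr(X,T_{3\frac12})$ hold if $X$ is regular? Does it hold if $X$ is compact Hausdorff?
\end{problem}

A consistent partial answer to the second question is given in \cite[Theorem 4.9]{GJSS}. By Theorem \ref{hausdorff}, a positive answer would yield $Pr(X,T_2)$ for all products of locally connected sequential continua.

\begin{thebibliography}{99}

\bibitem{Dow} C.~H. Dowker, \emph{Topology of metric complexes}, Amer. J. Math. \textbf{74} (1952), 555--577.

\bibitem{Eng} R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{GJSS} J.~Gerlits, I.~Juh\'asz, L.~Soukup and Z.~Szentmikl\'ossy, \emph{Characterizing continuity by preserving compactness and connectedness}, Proceedings of the Ninth Prague Topological Symposium (Prague, 2001), Topology Atlas, Toronto, 2002, 93--118, arXiv:math/0204125. Journal version: Topology Appl. \textbf{138} (2004), 21--44.

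\bibitem{Gro} A.~Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952), 168--186.

\bibitem{Gru} G.~Gruenhage, \emph{Infinite games and generalizations of first-countable spaces}, General Topology Appl. \textbf{6} (1976), 339--352.

\bibitem{HK} J.~E. Hart and K.~Kunen, \emph{One dimensional locally connected S-spaces}, arXiv:0710.1085.

\bibitem{JvM} I.~Juh\'asz and J.~van Mill, \emph{On maps preserving connectedness and/or compactness}, Comment. Math. Univ. Carolin. \textbf{59} (2018), 513--521.

\bibitem{Kel} J.~L. Kelley, \emph{General Topology}, Van Nostrand, New York, 1955.

\bibitem{McM} E.~R. McMillan, \emph{On continuity conditions for functions}, Pacific J. Math. \textbf{32} (1970), 479--494.

\bibitem{vM} J.~van Mill, \emph{A locally connected continuum without convergent sequences}, Topology Appl. \textbf{126} (2002), 273--280.

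\bibitem{PS} A.~Panagiotopoulos and S.~Solecki, \emph{A combinatorial model for the Menger curve}, arXiv:1803.02516.

\bibitem{Wh} D.~J. White, \emph{Functions preserving compactness and connectedness}, J. London Math. Soc. (2) \textbf{3} (1971), 767--768.

\end{thebibliography}

\end{document}
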